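\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\def\pp{\partial}
\def\Dd{\Delta}
\def\la{\lambda}
\def\ee{\varepsilon}
\def\om{\omega}
\def\TT{\mathbb{T}^3}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\be{\mathbf{e}}
\def\bk{\mathbf{k}}
\def\dv{\operatorname{div}}

\begin{document}

\title[Non-uniqueness with horizontal viscosity]
{Non-uniqueness of H\"older continuous solutions to the $3D$
Navier--Stokes equations with horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the unforced three-dimensional Navier--Stokes equations
without vertical viscosity have, for every $s<1/2$, arbitrarily small
periodic initial data in $C^s$ that give rise to a continuum of global
$C^s$ solutions. These solutions satisfy the energy equality, and eight
of the nine entries of their gradient tensor are bounded. Hence the
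Prodi--Serrin uniqueness theorem fails for this system, and the exponent
$1/2$ in Iftimie's uniqueness theorem cannot be lowered.
\end{abstract}

\maketitle

AMS Subject Classifications: 35Q30, 35A02, 76D03, 76E05

Key words: anisotropic Navier--Stokes equations, non-uniqueness,
Leray--Hopf solutions, shear flows.

\section{Introduction}\label{S-1}

We study the Navier--Stokes equations with horizontal viscosity,
\begin{align}
&\pp_t u-\nu\Dd_h u+(u\cdot\nabla)u+\nabla p=0,\label{EQ-1}\\
&\nabla\cdot u=0,\label{EQ-2}\\
&u(x,0)=u_0(x),\label{EQ-3}
\end{align}
on $\TT=(\mathbb{R}/2\pi\mathbb{Z})^3$. Here $u=(u_1,u_2,u_3)$ is the
velocity, $p$ is the pressure, $\nu>0$, $\nabla_h=(\pp_1,\pp_2)$ and
$\Dd_h=\pp_1^2+\pp_2^2$. The system comes from geophysical fluid
dynamics, where the vertical eddy viscosity is much smaller than the
horizontal one.

Its well-posedness theory rests on half a vertical derivative. Chemin,
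Desjardins, Gallagher and Grenier \cite{CDGG} constructed solutions for
data in the anisotropic Sobolev space $H^{0,s}$, $s>1/2$. Iftimie
\cite{IF02} proved uniqueness in the class
\begin{equation}\label{CLASS}
u\in L^\infty([0,T],H^{0,s}),\qquad \nabla_hu\in L^2([0,T],H^{0,s}),
\qquad s>1/2 .
\end{equation}
The periodic case is treated in \cite{PA05B}, and critical Besov spaces
in \cite{CZ07}, \cite{PA05A}. For the fully viscous equations no
derivative is needed. By the theorem of Prodi \cite{PR59} and Serrin
\cite{SE63}, a Leray--Hopf solution in $L^\beta([0,T],L^\alpha)$, with
$2/\beta+3/\alpha\le1$ and $\alpha>3$, is unique. Leray--Hopf solutions
with two-dimensional data also stay two-dimensional \cite{BLNNT}. To our
knowledge it has remained open whether finite energy solutions of
(\ref{EQ-1})--(\ref{EQ-3}) are unique below the threshold
(\ref{CLASS}), and in particular whether bounded solutions are unique.

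Much has been learned recently about non-uniqueness with full viscosity.
It was proved outside the energy class in \cite{BV19} and \cite{CP25},
for forced Leray--Hopf solutions in \cite{ABC22}, and for unforced ones
in \cite{CIJP}, \cite{HQSZ}, \cite{HWY}. By the Prodi--Serrin theorem,
all such examples must involve unbounded velocities. For the Euler
equations, convex integration produces non-unique $C^s$ solutions for
$s<1/3$ (see \cite{DRS21}, \cite{IS18}).

\vskip0.1in

We give $\TT$ total measure one, denote Fourier coefficients by
$\hat\phi(k)$, and write $k_h=(k_1,k_2)$ and
$\langle z\rangle=(1+|z|^2)^{1/2}$. Besides the Sobolev spaces $H^\sigma$
and the H\"older spaces $C^s$, we use the spaces $H^{0,\sigma}$ with
\[
\|\phi\|_{H^{0,\sigma}}^2=\sum_{k\in\mathbb{Z}^3}
\langle k_3\rangle^{2\sigma}|\hat\phi(k)|^2,
\qquad\text{and we set}\qquad \|\phi\|_*=\|\phi\|_{H^{0,-1/2}} .
\]
We call $u$ a global Leray--Hopf solution of (\ref{EQ-1})--(\ref{EQ-3})
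if

\begin{itemize}
\item[(1)] $u\in C_w([0,\infty),L^2)$,
$\nabla_hu\in L^2([0,\infty),L^2)$ and $u(0)=u_0$;
\item[(2)] (\ref{EQ-1})--(\ref{EQ-2}) hold in the sense of
distributions;
\item[(3)] for $\tau=0$ and almost every $\tau>0$, and for all
$t\ge\tau$,
\begin{equation}\label{ENG}
\|u(t)\|_{L^2}^2+2\nu\int_\tau^t\|\nabla_hu\|_{L^2}^2\,dt'
\le\|u(\tau)\|_{L^2}^2 .
\end{equation}
\end{itemize}

\vskip0.1in

We answer the above questions in the negative. Our initial data are
parallel shear flows $(f_0(x_2,x_3),0,0)$ of class $C^s$, with $s$ as
close to $1/2$ as we wish. One solution is the diffusing shear flow. The
others depend on $x_1$ and have $u_3\ne0$. All of them satisfy
(\ref{CLASS}) with any smaller value of $s$ in place of $s>1/2$. We do
not treat the endpoint $C^{1/2}$, or finite energy data on
$\mathbb{R}^3$.

Cao and Titi \cite{CT11} showed that one
entry of $\nabla u$ controls the regularity of the Navier--Stokes
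equations. They use incompressibility to isolate the terms that carry
$u_3$, estimate a horizontal gradient first, and recover the full norm
from it in a second step. Our error estimates (Lemma \ref{LEMMA-2} and
Section \ref{SS-6}) are in this style. We show that one rough
entry, $\pp_3u_1$, destroys uniqueness. For perturbations of the shear
wave $A\cos(Kx_2+\la x_3)$, the horizontal gradient of $u_3$ drives a
closed loop. It tilts the layers of the shear, horizontal diffusion
turns the tilt into a change of amplitude, and the resulting stress acts
on $u_3$ through the pressure. The loop grows at the rate
$(K\la A^2)^{1/3}$. This beats the decay rate $K^2$ of the wave once
$A\gg K^{5/2}\la^{-1/2}$, which explains the exponent $1/2$. A lacunary
sum of waves then amplifies one Fourier mode from zero.

Several other ideas are borrowed. Instability as a source of
non-uniqueness is due to Jia and \v{S}ver\'ak \cite{JS15} and Vishik
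\cite{VI18}, and lacunary data are used in \cite{CP25}. Our loop is
related to the anisotropic kinetic alpha effect \cite{FSS87}. The use of
very accurate approximate solutions follows Grenier \cite{GR00}, and the
norm $\|\cdot\|_*$ is the one in \cite{IF02}.

\vskip0.1in

We recall two standard facts (see \cite[Chapter 3]{MB02}; the arguments
there use only the sign of the viscous term). First, if
$\nabla\cdot v=0$, then
$(v\cdot\nabla w,w)_{H^3}=\mathcal{T}(v,w,w)$, where
\begin{equation}\label{COM}
\mathcal{T}(v,w,z)=\sum_{|\alpha|\le3}\int_{\TT}
[\pp^\alpha,v\cdot\nabla]w\cdot\pp^\alpha z\,dx,\qquad
|\mathcal{T}(v,w,z)|\le C\|v\|_{H^3}\|w\|_{H^3}\|z\|_{H^3}.
\end{equation}
Second, smooth data generate a smooth solution of
(\ref{EQ-1})--(\ref{EQ-3}), which exists for as long as its $H^3$ norm
stays bounded.

\section{The Main Result}\label{S-2}

This section contains the precise statement and its proof.

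\begin{theorem}\label{T-MAIN}
Let $\nu>0$, $0<s<1/2$ and $\delta>0$. There is a shear flow
$u_0=(f_0(x_2,x_3),0,0)$ for which system
{\em(\ref{EQ-1})--(\ref{EQ-3})} has a continuum of distinct global
Leray--Hopf solutions. Each of them has the following properties:
\begin{itemize}
\item[(i)] $u,\nabla_hu\in C([0,\infty),C^s(\TT))$, and
$\|u(t)\|_{C^s}+\|\nabla_hu(t)\|_{C^s}\le\delta$ for all $t\geq0$;
\item[(ii)] $u\in L^\infty([\tau,\infty),H^3)$ for every $\tau>0$, and
all entries of $\nabla u$ other than $\pp_3u_1$ are bounded on
$\TT\times[0,\infty)$;
\item[(iii)] equality holds in {\em(\ref{ENG})} for all
$0\le\tau\le t$.
\end{itemize}
\end{theorem}

Let $\be=(1,0,0)$ and let $\PP$ be the Leray projector. The
linearization of the nonlinear term at a shear flow $g(x_2,x_3)\be$ acts
on divergence free fields by
\begin{equation}\label{B}
B(g)w=-\PP\big(g\,\pp_1w+(w\cdot\nabla g)\be\big)
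=-\PP\big(\pp_1(gw)+\dv(gw)\,\be\big).
\end{equation}
We begin with two lemmas about this operator. Both rely on the identity
$\pp_3w_3=-\pp_1w_1-\pp_2w_2$.

\begin{lemma}\label{LEMMA-1}
Let $K,\la$ be positive integers, let $\theta=Kx_2+\la x_3$, and let $w$
be smooth and divergence free. Then
\[
\|B(\cos\theta)w\|_*\le CK\la^{1/2}\big(\|w\|_*+\|\nabla_hw\|_*\big).
\]
\end{lemma}

\begin{proof}
Since $\langle k_3\rangle\le2\la\langle k_3\pm\la\rangle$,
multiplication by $e^{\pm i\theta}$ has norm at most $(2\la)^{1/2}$ on
$H^{0,-1/2}$. This bounds $\cos\theta\,\pp_1w$ and $Kw_2\sin\theta$. For
the remaining term $\la w_3\sin\theta$, incompressibility gives
$\langle k_3\rangle|\hat w_3|\le\langle k_h\rangle|\hat w|$. As
$\la\le2\langle k_3\rangle\langle k_3\pm\la\rangle$, we get
\[
\la\langle k_3\pm\la\rangle^{-1/2}|\hat w_3(k)|
\le(2\la)^{1/2}\langle k_3\rangle^{1/2}|\hat w_3(k)|
\le(2\la)^{1/2}\langle k_3\rangle^{-1/2}\langle k_h\rangle|\hat w(k)| .
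\qedhere
\]
\end{proof}

\begin{lemma}\label{LEMMA-2}
Let $g=g(x_2,x_3)$ satisfy $\|\pp_2g\|_{L^\infty}\le1$ and
$\|g\|_{C^4}\le\Lambda$, and let $w$ be smooth and divergence free. Then
\[
|(B(g)w,w)_{H^3}|\le\tfrac12\|\nabla_hw\|_{H^3}^2+C\|w\|_{H^3}^2
+C\Lambda^7\|w\|_*^2 .
\]
\end{lemma}

\begin{proof}
Set $Q=\Lambda\|w\|_{H^2}(\|w\|_{H^3}+\|\nabla_hw\|_{H^3})$. We may drop
$\PP$, and we expand by the Leibniz rule. Since $\pp_1g=0$, the
integrals $\int g\,\pp_1\pp^\alpha w\cdot\pp^\alpha w$ vanish. The other
terms coming from $g\,\pp_1w$ are at most $CQ$, after an integration by
parts in $x_1$. The terms coming from $w\cdot\nabla g$ are at most $CQ$,
except possibly for
\[
\int_{\TT}\pp_2g\,\pp^\alpha w_2\,\pp^\alpha w_1\,dx
\quad\text{and}\quad
\int_{\TT}\pp_3g\,\pp^\alpha w_3\,\pp^\alpha w_1\,dx,\qquad|\alpha|=3 .
\]
The first is at most $C\|w\|_{H^3}^2$. In the second, $\pp^\alpha w_3$
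is a sum of horizontal derivatives of second derivatives of $w$, so one
horizontal integration by parts bounds it by $CQ$. Finally,
$\|w\|_{H^2}\le C\|w\|_{H^{-1/2}}^{2/7}\|w\|_{H^3}^{5/7}
\le C\|w\|_*^{2/7}\|w\|_{H^3}^{5/7}$, and Young's inequality concludes
the proof.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T-MAIN}.}
The substitution $u\mapsto\nu u(x,\nu t)$ reduces the theorem to the
case $\nu=1$. We write $\HH=\pp_t-\Dd_h$.

Fix an integer $m$ with $m(\frac12-s)\ge5$ and $m\ge m_0$, where
$m_0\geq100$ is an absolute constant determined in Section \ref{SS-2}.
Set
\[
\gamma=1600\,m^2,\qquad L=100\gamma,\qquad\ee=1/L .
\]
Given an integer $K_1$, define for $j\ge1$
\begin{gather*}
\la_j=K_j^m,\qquad K_{j+1}=\la_j^8,\qquad t_j=K_j^{-1},\qquad
R_j=K_j^8,\qquad\Gamma_j=\gamma\log K_j,\\
a_j(t)=\big(\Gamma_j^3K_j^5/\la_j\big)^{1/2}e^{-K_j^2t},\qquad
\theta_j=K_jx_2+\la_jx_3 .
\end{gather*}
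{\em All inequalities below are asserted for $K_1$ large enough,
depending only on $m$, $s$ and $\delta$.} The constants $C$ and $c$ may
depend on $m$ and $s$, but not on $K_1$ or $j$. For instance,
$a_j\le K_j^3\la_j^{-1/2}$. Let
\[
f=\sum_{i\ge1}a_i(t)\cos\theta_i,\qquad
f_j=\sum_{i=1}^ja_i(t)\cos\theta_i,\qquad U=f\be,\qquad u_0=U(0).
\]
Then $\HH f=0$, so $U$ solves (\ref{EQ-1})--(\ref{EQ-3}) with $p=0$.
Since $a_iK_i\la_i^s\le K_i^{-1}$,
\begin{equation}\label{U-1}
U,\nabla_hU\in C([0,\infty),C^s),\qquad
\|U(t)\|_{C^s}+\|\nabla_hU(t)\|_{C^s}\le CK_1^{-1}.
\end{equation}
We call $[t_{j+1},t_j]$ the {\em $j$-th stage}. If $i>j$ and
$t\ge t_{j+1}$, then $K_i^2t\ge K_i$. Therefore
\begin{equation}\label{U-2}
\|f-f_j\|_{C^4}\le e^{-K_{j+1}/2},\quad\|f\|_{C^4}\le\la_j^4,\quad
\sum_{i\geq1}a_iK_i\la_i^{1/2}\le2K_j^4,\qquad t\ge t_{j+1},
\end{equation}
and in the same way $\|f(t_1)\|_{C^4}\le e^{-K_1/2}$.

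The field $u=U+v$ solves (\ref{EQ-1})--(\ref{EQ-2}) exactly when $v$ is
divergence free and
\begin{equation}\label{PERT}
\HH v=B(f)v-\PP\dv(v\otimes v).
\end{equation}
We will find a solution of (\ref{PERT}) that depends on $x_1$ and tends
to zero in $H^3$ as $t\to0$. We first solve a Galerkin system, then
correct the solution by means of Lemmas \ref{LEMMA-1} and
\ref{LEMMA-2}, and finally pass to a limit.

\subsection{The Galerkin system}\label{SS-1}

Let $\bk_0=(1,L,-L)$, and $\bk_i=(0,K_i,\la_i)$ for $i\ge1$. For a
finitely supported sequence of integers $\ell=(\ell_0,\ell_1,\dots)$,
set $k(\ell)=\sum\ell_i\bk_i$ and $|\ell|=\sum|\ell_i|$. We work with
finite formal sums and their norms,
\[
\phi=\sum_\ell\phi_\ell\,e^{ik(\ell)\cdot x},\qquad
\|\phi\|=\sum_\ell e^{\ee|\ell|}|\phi_\ell| .
\]
Distinct indices are kept separate even if their frequencies coincide.
Products are computed by adding indices. Derivatives and $\PP$ act on
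each term through their symbols at $k(\ell)$, with $\PP=I$ when
$k(\ell)=0$. Evaluating a formal sum as a function on $\TT$ respects
these operations, and $\|\phi\psi\|\le\|\phi\|\,\|\psi\|$. Divergence
free will mean divergence free term by term. We write $\phi^{(n)}$ for
the part of $\phi$ with $\ell_0=n$, so that
$\pp_1\phi^{(n)}=in\phi^{(n)}$.

Let $\Pi_j$ be the restriction to the finite index set
\[
I_j=\Big\{\ell:\ \sum_{i<j}|\ell_i|\le R_j,\quad|\ell_j|\le R_j,\quad
\ell_i=0\text{ for }i>j\Big\}.
\]
Note that $I_{j-1}\subset I_j$. On the $j$-th stage we consider the
system of ordinary differential equations
\begin{equation}\label{GAL}
\HH v=\Pi_j\big[B(f_j)v-\PP\dv(v\otimes v)\big]
\end{equation}
for divergence free $v=\Pi_jv$, together with its linearization
\begin{equation}\label{LIN}
\HH v=\Pi_jB(f_j)v .
\end{equation}
Let $S_j(t,\tau)$ be the solution operator of (\ref{LIN}). It preserves
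$\ell_0$.

When working on the $j$-th stage we drop the subscript from
$K,\la,R,\Gamma,a,\theta$, and we write
\[
f_j=g+h,\qquad h=a\cos\theta .
\]
An index is {\em slow} if $\ell_j=0$, and {\em fast} otherwise. The
corresponding parts of $\phi$ are denoted by $\phi^{\rm s}$ and
$\phi^{\rm f}$. For $\ell\in I_j$ and $k=k(\ell)$ we have
\begin{equation}\label{FREQ}
|k|\le\la^2,\quad|k_h|\le2K^9;\qquad
|k|\le K^9\ \text{ if $\ell$ is slow};\qquad
|k_3|\ge\la/2\ \text{ if $\ell$ is fast}.
\end{equation}
Moreover, $g$, $f_j$, $\pp_2g$ and $\pp_2f_j$ have norms at most $1$,
and
\begin{equation}\label{SIZE}
\|\nabla g\|\le K^{1/8},\qquad\|h\|\le2K^3\la^{-1/2},\qquad
\|\nabla f_j\|\le K^4\la^{1/2}.
\end{equation}

\subsection{$\|\nabla_hv_3\|$ estimates}\label{SS-2}

On the $j$-th stage define
\[
\tilde a=\max\{a,K\la^{-1/2}\},\qquad
\om=(K\la\tilde a^2)^{1/3}=\max\{\Gamma K^2e^{-2K^2t/3},K\},
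\]
and $\Omega_j=\int_{t_{j+1}}^{t_j}\om\,dt$. Then
$|\Omega_j-\frac32\Gamma|\le1$. Our goal here is the bound
\begin{equation}\label{EST-1}
\|S_j(t,\tau)v^{(n)}\|\le\la\exp\Big(\alpha_n\int_\tau^t\om\Big)
\|v^{(n)}\|,\qquad\alpha_n=(1+2\ee)|n|^{2/3}+|n|K^{-1/2},
\end{equation}
for $t_{j+1}\le\tau\le t\le t_j$.

If $n=0$, then $B(f_j)v=-(v_2\pp_2f_j+v_3\pp_3f_j)\be$. So
$\HH v_2=\HH v_3=0$, and (\ref{EST-1}) follows from (\ref{SIZE}).

Now let $1\le|n|\le R$, and let $v=v^{(n)}$ solve (\ref{LIN}). All
frequencies of $v$ satisfy $|k_h|\ge1$. Put $V=v^{\rm s}$ and
$y=v^{\rm f}$, and define a slow scalar $\xi$ and a fast scalar $r$ by
\[
\HH\xi=V_3,\quad\xi(\tau)=0,\qquad r=y_1+\xi\,\pp_3h .
\]
We measure $Z=(V,\xi,r,y_2)$ in the norm
\[
N(Z)=\|\nabla_hV_3\|+\om_n\|\nabla_h\xi\|+\mu\|r\|+\ee\|V\|+\|y_2\|,
\]
where $\om_n=|n|^{2/3}\om$ and $\mu=n^2\tilde a/(2\om_n)$. Both weights
are nonincreasing in time, and
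$\frac12\la^{-1/2}\le\mu\le K^{12}\la^{-1/2}$.

In this subsection $X\preceq Y$ means that $X\le K^qY$ with an {\em
absolute} exponent $q$. We use this notation finitely many times, and we
take $m_0$ larger than twice every such $q$. Abbreviate $N=N(Z)$. The
definition of $r$ gives the second bound below, and then
$\dv y=0$ and (\ref{FREQ}) give the third:
\begin{equation}\label{COMP}
\|V\|+\|y_2\|\le N/\ee,\qquad\|y_1\|\preceq\la^{1/2}N,\qquad
\|y_3\|\preceq\la^{-1/2}N .
\end{equation}

We claim that
\begin{equation}\label{SYS}
\HH Z=MZ+E,\qquad
MZ=\Big(-2\PP\big(\pp_1(hr)^{\rm s}\be\big),\ V_3,\
2K\la h\,\pp_2\xi,\ 0\Big),
\end{equation}
where
\begin{equation}\label{ME}
N(MZ)\le(1+2\ee)\om_nN(Z),\qquad N(E)\le|n|K^{-1/2}\om N(Z).
\end{equation}

We start with $M$. Each term of $r$ contributes to at most one slow
index of $hr$, so $\|(hr)^{\rm s}\|\le\frac a2\|r\|$. The third
component of $-2\PP(\pp_1\phi\,\be)$ has the symbol $2in^2k_3/|k|^2$,
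and $2|k_h||k_3|\le|k|^2$. Hence the first four terms of $N(MZ)$ are
bounded, in order, by
\begin{gather*}
\tfrac12n^2a\|r\|\le\om_n\mu\|r\|,\qquad\om_n\|\nabla_hV_3\|,\\
2e^\ee\mu K\la a\|\nabla_h\xi\|\le e^\ee\om_n^2\|\nabla_h\xi\|,\qquad
\ee|n|a\|r\|\le2\ee\om_n\mu\|r\| .
\end{gather*}
This proves the first inequality in (\ref{ME}). The argument applies to
any $Z$ with $\ell_0=n$, with $V,\xi$ slow and with $r,y_2$ fast.

Next we identify and estimate $E=(E_V,0,E_r,E_2)$. The sums
$B(h)V$, $B(g)y$ and $\xi h\,\pp_3h$ have no slow part. By the second
formula in (\ref{B}), it follows that
\[
E_V=\Pi_jB(g)V-\PP\big(\pp_1(hy')+\dv(hy')\be\big)^{\rm s},
\qquad y'=(0,y_2,y_3).
\]
By (\ref{FREQ}), (\ref{SIZE}) and (\ref{COMP}), the second term
contributes $\preceq\la^{-1/2}N$ to $N(E)$. For the first term we have
\[
\|B(g)V\|\le(|n|+K^{1/8})\|V\|,\qquad
(B(g)V)_3=-g\,\pp_1V_3+2\pp_1\pp_3\Dd^{-1}(V\cdot\nabla g).
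\]
Thus $\|\nabla_h(B(g)V)_3\|\le2|n|\,\|\nabla_hV_3\|+|n|K^{1/8}\|V\|$,
and this term contributes at most $C|n|K^{1/8}N$.

The fast part of (\ref{LIN}) is $\HH y=-\Pi_j\PP F$, where
$F=(f_j\pp_1v+(v\cdot\nabla f_j)\be)^{\rm f}$ satisfies
$\|F\|\preceq\la^{1/2}N$. On fast indices in $I_j$ we have
$|k_h|/|k|\preceq\la^{-1}$. So removing $\PP$ changes the horizontal
components of $\Pi_j\PP F$ by $\preceq\la^{-1/2}N$. Since
$\|F_2\|\le|n|\,\|v_2\|$, we get $\|E_2\|\le C|n|N$. Furthermore,
\[
F_1=V_3\pp_3h+g\,\pp_1y_1+
\big(h\,\pp_1v_1+v_2\pp_2f_j+y_3\pp_3f_j\big)^{\rm f}.
\]
The first term cancels in the equation for $r$, because $\HH h=0$ gives
\[
\HH(\xi\,\pp_3h)=V_3\pp_3h-2\pp_2\xi\,\pp_2\pp_3h
=V_3\pp_3h+2K\la h\,\pp_2\xi .
\]
The last term of $F_1$ has norm $\preceq N$, so it contributes
$\preceq\la^{-1/2}N$ to $\mu\|E_r\|$. For the middle term we use
$|n|\,\|\xi\|\le\|\nabla_h\xi\|$ and $2\mu a\la\le\om_n^2/K$ to obtain
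\[
\mu\|g\,\pp_1y_1\|\le|n|\mu\|r\|+2\mu a\la\|\nabla_h\xi\|
\le(|n|+\om_n/K)N .
\]
Altogether, $N(E)\le(C|n|K^{1/8}+\om_n/K)N$. Since $\om\ge K$, this
completes the proof of (\ref{ME}).

The operator $\Dd_h$ damps every coefficient, and the weights in $N$ do
not increase. So (\ref{SYS}), (\ref{ME}) and Gronwall's inequality give
\begin{equation}\label{EST-2}
N(Z(t))\le N(Z(\tau))\exp\Big(\alpha_n\int_\tau^t\om\Big),\qquad
N(Z(\tau))\le3K^9\|v(\tau)\| .
\end{equation}
Together with (\ref{COMP}), this proves (\ref{EST-1}).

\subsection{The growing mode}\label{SS-3}

Let $\Psi=(2L,-1,1)e^{i\bk_0\cdot x}$, with the index $(1,0,0,\dots)$.
It is divergence free, and
$\PP(e^{i\bk_0\cdot x}\be)=\frac{L}{1+2L^2}\Psi$. On the $j$-th stage,
the system $\HH Z^0=MZ^0$ has the solution
\[
Z^0=\Big(\eta\Psi,\ \zeta e^{i\bk_0\cdot x},\
i(\rho_+e^{i\theta}+\rho_-e^{-i\theta})e^{i\bk_0\cdot x},\ 0\Big),
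\]
where $\eta=1$ and $\zeta=\rho_\pm=0$ at $t=t_{j+1}$, and
\begin{align*}
\dot\eta+(1+L^2)\eta&=\frac{La}{1+2L^2}(\rho_++\rho_-),\\
\dot\zeta+(1+L^2)\zeta&=\eta,\\
\dot\rho_\pm+(1+(L\pm K)^2)\rho_\pm&=LK\la a\,\zeta .
\end{align*}
All couplings are positive, so all four functions are nonnegative.
Define the gain $G_j=\eta(t_j)$. We claim that
\begin{equation}\label{GAIN}
|\log G_j-\Omega_j|\le3\ee\Omega_j,\qquad\text{and hence}\qquad
K^\gamma\le G_j\le K^{2\gamma}.
\end{equation}

The first inequality in (\ref{ME}) gives
$G_j\le Ce^{(1+2\ee)\Omega_j}$. For the lower bound, let
$t_*=\frac32K^{-2}\log(1/\ee)$, and note that $\tilde a=a$ on
$[t_{j+1},t_*]$. On this interval the functions
\[
Y_1=L\eta,\qquad Y_2=L\om\zeta,\qquad
Y_3=Y_0=\frac{a}{2\om}(\rho_++\rho_-)
\]
satisfy $\dot Y_i+3K^2Y_i\ge(1-\ee)\om Y_{i-1}$ for $i=1,2,3$. Put
\[
X=(1-\ee)\int_{t_{j+1}}^{t_*}\om\,dt\ \ge\ (1-2\ee)\Omega_j-2 .
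\]
Repeated integration of the three inequalities yields
\[
\eta(t_*)\ge e^{-3K^2t_*}\sum_{q\ge0}\frac{X^{3q}}{(3q)!}\ge c\,e^X .
\]
Finally, $\dot\eta\ge-(1+L^2)\eta$ gives $G_j\ge c\,\eta(t_*)$. This
proves (\ref{GAIN}).

We now show that (\ref{LIN}) follows this mode. For divergence free
$\phi=\Pi_j\phi^{(1)}$,
\begin{equation}\label{CHAIN}
\|\phi-\Psi\|\le K_{j+1}^{-1/4}\quad\Longrightarrow\quad
\big\|G_j^{-1}\big(S_j(t_j,t_{j+1})\phi\big)^{\rm s}-\Psi\big\|
\le K_j^{-1/4}.
\end{equation}
Indeed, let $Z$ correspond to $S_j(t,t_{j+1})\phi$, with $n=1$ and
$\tau=t_{j+1}$. Initially $N(Z-Z^0)\le3K^9\la^{-2}\le K^{-1}$ and
$N(Z)\le C$. Since $\HH(Z-Z^0)=M(Z-Z^0)+E$, the estimates (\ref{ME}) and
(\ref{EST-2}) give, at $t=t_j$,
\[
N(Z-Z^0)\le e^{\alpha_1\Omega_j}\big(K^{-1}+CK^{-1/2}\Omega_j\big).
\]
By (\ref{GAIN}) and $\ee\gamma=1/100$, we have
$e^{\alpha_1\Omega_j}\le G_je^{6\ee\Omega_j}\le G_jK^{1/8}$. As
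$\Omega_j\le C\log K$ and $\ee\|V(t_j)-G_j\Psi\|\le N(Z-Z^0)$,
we obtain (\ref{CHAIN}).

\subsection{Nonlinear estimates}\label{SS-4}

Set $b_1=\la_1^{-200}$ and $b_{j+1}=b_j/G_j$. Since
$G_j\geq K_j^\gamma=\la_{j+1}^{200}$, we have $b_j\le\la_j^{-200}$ for
all $j$.

Fix $J\ge1$. We define $\tilde v$ on $[t_{J+1},t_1]$ by starting from
$\tilde v(t_{J+1})=b_{J+1}\operatorname{Re}\Psi$, solving (\ref{GAL}) on
each stage, and applying $\Pi_{j-1}$ at each time $t_j$ with
$2\le j\le J$. Let $\varphi$ be defined in the same way with (\ref{LIN})
in place of (\ref{GAL}). On a given stage, values at its endpoints are
understood as limits from within that stage. The projection $\Pi_{j-1}$
fixes $\Psi$ and removes the fast part. So (\ref{CHAIN}) and induction
give
\begin{equation}\label{PHI}
\|\varphi(t_{j+1})-b_{j+1}\operatorname{Re}\Psi\|
\le b_{j+1}K_{j+1}^{-1/4},\qquad
\|\varphi^{\rm s}(t_j)-b_j\operatorname{Re}\Psi\|\le b_jK_j^{-1/4}
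\end{equation}
on the $j$-th stage, for every $j\le J$.

To control $z=\tilde v-\varphi$, define on the $j$-th stage
\[
\Theta(t)=b_{j+1}\exp\Big(\frac{\log G_j}{\Omega_j}
\int_{t_{j+1}}^t\om\Big),\qquad
\|\phi\|_t=\sum_n\Theta(t)^{-4|n|/5}\|\phi^{(n)}\| .
\]
The function $\Theta$ is continuous and increasing on $(0,t_1]$, with
$\Theta(t_j)=b_j$. Since $\Theta\le1$, the norm $\|\cdot\|_t$ is
submultiplicative and dominates $\|\cdot\|$. By (\ref{GAIN}), the
exponential in (\ref{EST-1}) is at most
$(\Theta(t)/\Theta(\tau))^{\alpha_n/(1-3\ee)}$. Because $2^{-1/3}<4/5$
and $\ee<10^{-4}$, this exponent is at most $4|n|/5$ when $|n|\ne1$.
When $|n|=1$ it is at most $1+7\ee$, and $G_j^{7\ee}\le K$. Therefore
\begin{equation}\label{EST-3}
\|S_j(t,\tau)\phi\|_t\le\la^2
\big(\Theta(t)/\Theta(\tau)\big)^{1/5}\|\phi\|_\tau .
\end{equation}
In particular, $\|\varphi(t)\|_t\le\la^3\Theta(t)^{1/5}$ by (\ref{PHI}).

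Suppose that $\|z(t_{j+1})\|_{t_{j+1}}\le b_{j+1}^{1/3}$, which is true
for $j=J$. As long as $\|z\|_t\le\Theta^{1/5}$ on the $j$-th stage,
(\ref{FREQ}) gives
$\|\Pi_j\PP\dv(\tilde v\otimes\tilde v)\|_t\le4\la^8\Theta^{2/5}$.
Duhamel's formula, (\ref{EST-3}) and $\Theta\le\la^{-200}$ then yield
\[
\|z(t)\|_t\le\la^2b_{j+1}^{2/15}\Theta^{1/5}+\la^{10}\Theta^{2/5}
\le\Big[\la^2\big(b_{j+1}/\Theta\big)^{2/15}+\la^{-3}\Big]\Theta^{1/3}.
\]
The right-hand side is less than $\frac12\Theta^{1/5}$. Hence $\tilde v$
exists, and the estimate holds, on the whole stage. At $t=t_j$ the
bracket equals $\la^2G_j^{-2/15}+\la^{-3}\le1$. So
$\|z(t_j)\|_{t_j}\le b_j^{1/3}$, and the induction continues. Using
(\ref{FREQ}) once more, we conclude that
\begin{equation}\label{APP-1}
\|\tilde v\|\le\la_j^{-36},\qquad\|\tilde v\|_{H^4}\le\la_j^{-27}
\qquad\text{on the $j$-th stage}.
\end{equation}
At the final time, $\|z^{(1)}(t_1)\|\le b_1^{4/5+1/3}$. Only a slow
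index with $\ell_0=1$ can have the frequency $\bk_0$. So (\ref{PHI})
gives
\begin{equation}\label{APP-2}
\Big|\int_{\TT}\tilde v_3(x,t_1)e^{-i\bk_0\cdot x}\,dx\Big|
\ge\frac{b_1}4 .
\end{equation}

\subsection{Truncation errors}\label{SS-5}

On the $j$-th stage, the function $\tilde v$ satisfies (\ref{PERT}) with
the additional term $-\mathcal{R}$ on the right-hand side, where
\[
\mathcal{R}=(I-\Pi_j)\big[B(f_j)\tilde v
-\PP\dv(\tilde v\otimes\tilde v)\big]+B(f-f_j)\tilde v .
\]
By (\ref{APP-1}), the sum in brackets has $\|\cdot\|$ norm at most $1$.
Its frequencies are at most $2\la^2$, and its indices outside $I_j$
satisfy $|\ell|>R_j$. Together with (\ref{U-2}), this gives
\begin{equation}\label{RES}
\|\mathcal{R}\|_{H^3}\le C\la_j^6e^{-\ee R_j}+Ce^{-K_{j+1}/2}
\le e^{-\ee R_j/2}.
\end{equation}

Next we estimate the jump of $\tilde v$ at $t_j$, for $2\le j\le J$. Let
$R'=R_{j-1}\le K^{1/8}$. The coefficients with $|\ell|>R'$ have total
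modulus at most $e^{-\ee R'}$, and they include all slow indices outside
$I_{j-1}$. It remains to bound
$\mathcal{F}=\sum_{\ell\text{ fast}}|\tilde v_\ell|$. On $[t_j/2,t_j]$
we have $a\le e^{-K/2}$. Each fast term of $\tilde v\otimes\tilde v$ has
a fast factor, so the nonlinearity contributes at most
$2\la^2\|\tilde v\|\mathcal{F}\le\mathcal{F}$. Hence, on this interval,
\[
\frac{d\mathcal{F}}{dt}\le\sum_{\ell\text{ fast}}
\big(-|k_h(\ell)|^2+|\ell_0|+K^{1/8}+1\big)|\tilde v_\ell|
+\la^2e^{-K/2}.
\]
If $\ell$ is fast and $|\ell|\le R'$, then $|k_2(\ell)|\ge K/2$, and the
factor in parentheses is at most $-K^2/8$. For the other indices it is
at most $\la$. Thus
\[
\frac{d\mathcal{F}}{dt}\le-\frac{K^2}8\mathcal{F}+\la^3e^{-\ee R'},
\qquad\text{and so}\qquad
\mathcal{F}(t_j)\le e^{-K/16}+\la^3e^{-\ee R'} .
\]
Since $\la_j$ is a fixed power of $R_{j-1}$, we obtain from (\ref{FREQ})
that
\begin{equation}\label{JUMP}
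\|(I-\Pi_{j-1})\tilde v(t_j-)\|_{H^3}\le e^{-\ee R_{j-1}/2}.
\end{equation}

\subsection{$H^{0,-1/2}$ and $H^3$ estimates}\label{SS-6}

Let $u^J$ be the smooth solution of (\ref{EQ-1})--(\ref{EQ-2}) that
equals the smooth field $U+\tilde v$ at the time $t_{J+1}$. On each
stage, $w=u^J-U-\tilde v$ satisfies
\[
\HH w=B(f)w-\PP\big(\tilde v\cdot\nabla w+w\cdot\nabla\tilde v
+w\cdot\nabla w\big)+\mathcal{R}.
\]
We show, by downward induction on $j$, that $u^J$ exists on the $j$-th
stage and that
\begin{equation}\label{W}
\|w(t)\|_{H^3}\le e^{-K_j^7},\qquad t\in[t_{j+1},t_j].
\end{equation}
At the beginning of the stage, $\|w\|_{H^3}\le2e^{-\ee R_j/2}$. For
$j=J$ this holds because $w=0$. For $j<J$ it follows from the induction
hypothesis and (\ref{JUMP}).

Consider the times up to which $\|w\|_{H^3}\le\la^{-27}$. Taking the
inner product with $w$ in $H^{0,-1/2}$, and using Lemma \ref{LEMMA-1},
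(\ref{U-2}), (\ref{APP-1}) and Young's inequality, we get
\[
\frac{d}{dt}\|w\|_*^2+\|\nabla_hw\|_*^2\le CK^8\|w\|_*^2
+C\la^{-27}\|w\|_{H^3}\|w\|_*+\|\mathcal{R}\|_{H^3}^2 .
\]
Taking the inner product in $H^3$, and using Lemma \ref{LEMMA-2} with
$\Lambda=\la^4$, (\ref{COM}) and (\ref{APP-1}), we get
\[
\frac{d}{dt}\|w\|_{H^3}^2+\|\nabla_hw\|_{H^3}^2\le C\|w\|_{H^3}^2
+C\la^{28}\|w\|_*^2+\|\mathcal{R}\|_{H^3}^2 .
\]
By (\ref{RES}), the quantity
$\mathcal{E}=\|w\|_{H^3}^2+\la^{28}\|w\|_*^2$ therefore satisfies
\[
\frac{d\mathcal{E}}{dt}\le CK^8\mathcal{E}+2\la^{28}e^{-\ee K^8}.
\]
The stage is shorter than $K^{-1}$, so Gronwall's inequality gives
\[
\mathcal{E}\le C\la^{28}e^{CK^7-\ee K^8}\le e^{-2K^7}.
\]
Thus $\|w\|_{H^3}$ never reaches $\la^{-27}$, and (\ref{W}) follows.

We now continue $u^J$ beyond $t_1$. At that time
$\|u^J\|_{H^3}\le\la_1^{-26}$, by (\ref{APP-1}), (\ref{W}) and the bound
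on $f(t_1)$. Write $u^J=\bar u+u'$, where $\bar u(x_3,t)$ is the
horizontal average. By incompressibility $\bar u_3$ is constant in
space, so $\mathcal{T}(\bar u,\bar u,\bar u)=0$. The terms of
$\mathcal{T}(u^J,u^J,u^J)$ with exactly one factor $u'$ vanish on
horizontal integration. Hence (\ref{COM}) and the Poincar\'e inequality
give
\[
\frac{d}{dt}\|u^J\|_{H^3}^2+2\|\nabla_hu^J\|_{H^3}^2
\le C\|u^J\|_{H^3}\|\nabla_hu^J\|_{H^3}^2 .
\]
So $u^J$ is global, and $\|u^J(t)\|_{H^3}\le\la_1^{-26}$ for $t\ge t_1$.

\subsection{Passage to the limit}\label{SS-7}

Let $v^J=u^J-U$. We have shown that $\|v^J\|_{H^3}\le2\la_j^{-26}$ on
the $j$-th stage, for $j\le J$, and that $\|v^J\|_{H^3}\le2\la_1^{-26}$
for $t\ge t_1$. By (\ref{PERT}), for every $\tau>0$ the derivatives
$\pp_tv^J$ are bounded in $L^\infty([\tau,\infty),L^2)$, uniformly for
large $J$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
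$C_{\rm loc}((0,\infty),H^2)$ to a solution $v$ of (\ref{PERT}) that
obeys the same $H^3$ bounds. In particular, $\|v(t)\|_{H^3}\to0$ as
$t\to0$. We set $v(0)=0$. Since $s<1/2$, interpolation and the Sobolev
embedding show that $v\in C([0,\infty),C^{1,s})$, with norm at most
$C\la_1^{-26}$.

Consequently $u=U+v$ solves (\ref{EQ-1})--(\ref{EQ-3}), and it satisfies
(i) and (ii) by (\ref{U-1}) and (\ref{U-2}). By (ii), the energy
equality holds between any two positive times. Continuity in $L^2$
extends it to $\tau=0$. This proves (iii), and shows that $u$ is a
Leray--Hopf solution.

Finally, $U_3=0$, so (\ref{APP-2}) and (\ref{W}) give
\[
|\hat u_3(\bk_0,t_1)|\ge\frac{b_1}4-e^{-K_1^7}>0 .
\]
Thus $u\ne U$. Because $u_0$ does not depend on $x_1$, each translate
$u(x+\sigma\be,t)$, $0\le\sigma<2\pi$, is a solution with the same datum
and the same properties. The translation multiplies
$\hat u_3(\bk_0,t_1)$ by $e^{i\sigma}$, so these solutions are pairwise
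distinct. Theorem \ref{T-MAIN} is proved. \qed

\end{document}
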